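# A short proof that Lusztig's construction for the quaternion algebra realizes the local Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that, for primitive characters, the homology of Lusztig's $p$-adic Deligne–Lusztig set for a quaternion division algebra lies in one degree and realizes the local Langlands and Jacquet–Langlands correspondences. We give a short proof. The new observation is that each individual cohomology group at finite level is a self-dual representation. Lusztig's orthogonality argument, which here comes down to one explicit action of $\mathbb G_a$, then gives vanishing and irreducibility together.

## 1. Introduction

Let $K=\mathbb F_q((\pi))$, of any characteristic $p$. Let $L=\mathbb F_{q^2}((\pi))$, and let $D$ be the quaternion division algebra over $K$. Representations and cohomology have coefficients in $\overline{\mathbb Q}_\ell$, with $\ell\ne p$.

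Write $t\mapsto\bar t$ for the conjugation of $L/K$. Put $U_L^0=\mathcal O_L^\times$ and $U_L^r=1+\pi^r\mathcal O_L$ for $r\ge1$. The *level* of a smooth character $\theta$ of $L^\times$ is the least $h$ such that $\theta$ is trivial on $U_L^h$. Put $\bar\theta(t)=\theta(\bar t)$. We call $\theta$ *primitive* if $\theta$ and $\theta/\bar\theta$ have the same level $h\geq 1$.

For $\theta\neq\bar\theta$, let $\rho_\theta$ be the irreducible representation of $D^\times$ attached to $\operatorname{Ind}_{W_L}^{W_K}(\xi\theta)$ by the local Langlands and Jacquet–Langlands correspondences. Here $\xi$ is the unramified character with $\xi(\pi)=-1$. This is the normalization of [BW13] used in [C16, §7].

Lusztig's set $X$ and its homology are recalled in §2. We prove the main theorem of [C16].

**Theorem (Chan).** *Let $\theta$ be a primitive character of $L^\times$ of level $h$. Then $H_i(X)[\theta]=0$ for $i\ne h-1$, and $H_{h-1}(X)[\theta]\cong\rho_\theta$.*

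### Previous proofs

Lusztig [L79] introduced the construction. His orthogonality method [L79, L04], which extends [DL76, §6], shows that the *alternating sum* of the cohomology groups is irreducible up to sign. Chan and Ivanov [CI21] extended this to all parahoric subgroups. Such results do not exclude cancellation between degrees, and excluding it has been the hard part of the theorem.

Boyarchenko [B12] formalized the homology. Level $2$ is due to Boyarchenko and Weinstein [BW16, B12], and level $3$ to Boyarchenko [B12]. Chan's proof for all levels [C16] has four parts:

- a classification of representations of a finite unipotent group, according to the parity of $h$;
- a character formula for these representations;
- an inductive computation with Artin–Schreier sheaves;
- a count of twisted Frobenius fixed points.

Chan later treated all division algebras [C18], and then all characters over all non-archimedean local fields [C20]. The proof in [C20] uses Lusztig's method for the alternating sum and a fixed point formula for the character. Its central step is a separate computation of individual degrees, by induction along linear fibrations.

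Ivanov and Nie [IN24, IN25], Takaya [T26], and Liu, Nie and Yu [LNY26] study far more general groups. They also reach individual degrees by fibering the varieties and analysing rank one local systems.

### What is new

The new ingredient is Lemma 1, the self-duality of each cohomology group. It follows from the fact that a quaternion is conjugate to its adjugate. It turns the orthogonality computation into the identity
$$\sum_{i+j=n}\dim\operatorname{Hom}_G(V^j_\theta,V^i_\theta)=\begin{cases}1&n=2(h-1),\\0&\text{otherwise,}\end{cases}$$
where $V_\theta^i$ is the $\theta$-part of the $i$-th cohomology group at level $h$, a representation of a finite quotient $G$ of $\mathcal O_D^\times$. There are no signs, so nothing can cancel.

The separate computation of individual degrees therefore disappears. We need no local systems, point counts, Heisenberg representations or parity distinctions. The argument is special to quaternions, and we do not reprove the more general results above.

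The other steps use known ideas and are proved in full. Lemma 2 is an explicit, degree-by-degree form of Lusztig's argument. Lemma 4 follows [B12, C20]. The final comparison of characters is Henniart's [H93], as presented in [BW13, Lemma 1.7].

### Results used

We use Lang's theorem and the basic formalism of $H_c^*$: long exact sequences, the Künneth formula, finite quotients, the cohomology of affine space, and the invertibility of Frobenius. We also use two standard facts about a variety $Z$ over $\overline{\mathbb F}_q$.

**(A)** A connected algebraic group acting on $Z$ acts trivially on each $H_c^i(Z)$ [DL76, 6.4–6.5].

**(B)** Let $\gamma$ be an automorphism of $Z$ of finite order whose prime-to-$p$ part has no fixed point. Then the Lefschetz number $\sum_i(-1)^i\operatorname{tr}(\gamma,H_c^i(Z))$ is zero [DL76, Theorem 3.2].

To recognize $\rho_\theta$ we use the following fact, which does not involve $X$ and also underlies the comparison in [C16]. Call $v\in\mathcal O_L^\times$ *very regular* if its residue is not in $\mathbb F_q$. Let $\varepsilon$ be the unramified quadratic character of $K^\times$.

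**(H)** Every irreducible smooth representation $\rho$ of $D^\times$ with $\rho\cong\rho\otimes(\varepsilon\circ\operatorname{Nrd})$ is $\rho_\eta$ for some $\eta\neq\bar\eta$. The central character of $\rho_\eta$ is $\eta|_{K^\times}$, and there is a sign $c_\eta$ with
$$\operatorname{tr}\rho_\eta(v)=c_\eta\bigl(\eta(v)+\eta(\bar v)\bigr)\qquad\text{for all very regular }v.$$

The first assertion comes from compatibility of the correspondences with twists [BW13, Lemmas 1.1 and 1.6]. The trace formula is Henniart's theorem for $\mathrm{GL}_2$ ([H92]; see [BW13, Theorem 1.3]), combined with the Jacquet–Langlands character identity.

## 2. The set $X$ and its homology

This section unwinds the definitions of [B12, §4], which are also recalled in [C20, §2.1].

Let $k=\overline{\mathbb F}_q$ and $\mathcal O=k[[\pi]]$. Write $a_r$ for the coefficient of $\pi^r$ in $a\in k((\pi))$, and let $\sigma$ raise all coefficients to the $q$-th power. All varieties are taken reduced. Put
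$$F\begin{pmatrix}a&b\\ \pi c&d\end{pmatrix}=\begin{pmatrix}\sigma d&\sigma c\\ \pi\,\sigma b&\sigma a\end{pmatrix},\qquad M(a,b)=\begin{pmatrix}a&b\\ \pi\,\sigma b&\sigma a\end{pmatrix},\qquad \Pi=M(0,1).$$
Thus $F(A)=\Pi^{-1}\sigma(A)\Pi$. The $F$-fixed matrices form $D=\{M(a,b):a,b\in L\}$, with reduced norm $\det$. We embed $L$ in $D$ by $t\mapsto M(t,0)$. Lusztig's set is
$$X=\{A\in\mathrm{GL}_2(k((\pi))) : F(A)A^{-1}\text{ is upper unitriangular}\}.$$
An element $(t,g)\in L^\times\times D^\times$ acts by $A\mapsto tAg$, and on cohomology by pullback.

We will use an elementary observation twice.

> $(*)$ Two invertible $2\times 2$ matrices differ by an upper unitriangular factor on the left (respectively, right) if and only if they have the same determinant and the same second row (respectively, first column).

It shows that $X$ consists of the $M(a,b)$ whose determinant $a\,\sigma a-\pi b\,\sigma b$ lies in $K^\times$. Let $X^0$ be the part where the determinant is a unit, so that $X=\bigsqcup_{n\in\mathbb Z}X^0\Pi^n$. The two terms of the determinant have valuations of different parity. Hence $a\in\mathcal O^\times$ and $b\in\mathcal O$ on $X^0$.

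**Truncations.** For $m\ge0$, let
$$I_m=\left\{\begin{pmatrix}a&b\\ \pi c&d\end{pmatrix}: a,d\in(\mathcal O/\pi^{m+1})^\times,\ \ b,c\in\mathcal O/\pi^m\right\}.$$
This quotient of the Iwahori group is a connected algebraic group with Frobenius $F$. The determinant is defined modulo $\pi^{m+1}$, and $(*)$ holds in $I_m$. Let $U_m\cong\mathbb A^m$ be the upper unitriangular subgroup, and put
$$G_m=I_m^F=\mathcal O_D^\times/(1+\Pi^{2m+1}\mathcal O_D),\qquad T_m=\mathcal O_L^\times/U_L^{m+1}\subset G_m,$$
$$Y_m=\{A\in I_m:F(A)A^{-1}\in U_m\}=\{A=M(a,b)\in I_m:\sigma(\det A)=\det A\}.$$
Then $X^0=\varprojlim Y_m$. In [B12, C20], $Y_m$ is denoted $\widetilde X^{(0)}_{m+1}$. By Lang's theorem, $A\mapsto F(A)A^{-1}$ makes $Y_m$ a finite étale $G_m$-torsor over $U_m$. In particular, $Y_m$ is smooth of dimension $m$.

**Homology.** Passing from $Y_m$ to $Y_{m+1}$ adds two coordinates, $b_m$ and $w=a_{m+1}/a_0$. It adds one equation, of the form $w^{q^2}-w=f$ with $f$ independent of $w$. The group $W=U_L^{m+1}/U_L^{m+2}\cong\mathbb F_{q^2}$ acts by translating $w$. Therefore $Y_{m+1}/W\cong Y_m\times\mathbb A^1$, and
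$$H_c^{2m-i}(Y_m)\cong H_c^{2m+2-i}(Y_{m+1})^W.$$
Using these inclusions, one defines
$$H_i(X^0)=\varinjlim_m H_c^{2m-i}(Y_m),\qquad H_i(X)=\bigoplus_n H_i(X^0\Pi^n)=\operatorname{c-Ind}_{\mathcal O_D^\times}^{D^\times}H_i(X^0).$$
In particular, the $U_L^{m+1}$-invariants of $H_i(X^0)$ are $H_c^{2m-i}(Y_m)$.

The space $H_i(X)[\theta]$ is the largest quotient of $H_i(X)$ on which $L^\times$ acts by $\theta$. Equivalently, it is the $\theta$-eigenspace in $\prod_nH_i(X^0\Pi^n)$. One of these readings is needed because $\pi$ shifts $n$ by $2$.

From now on, $\theta$ is primitive of level $h=m+1$. We drop the subscript $m$ from $I,U,G,T,Y$. Let
$$V_\theta^i=H_c^i(Y)[\theta]$$
be the $\theta$-eigenspace for $T$. It is a representation of $G$. We have $L^\times=\pi^{\mathbb Z}\mathcal O_L^\times$, and $\pi\in L^\times$ acts on $X$ in the same way as $\pi\in D^\times$. So the definitions give
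$$H_i(X)[\theta]\cong\operatorname{Ind}_{J}^{D^\times}V_\theta^{2m-i},\qquad J=\pi^{\mathbb Z}\mathcal O_D^\times,\tag{1}$$
where $\pi\in J$ acts by $\theta(\pi)$.

If $h=1$, then $Y=T=G=\mathbb F_{q^2}^\times$. So (1) vanishes for $i\neq0$, and for $i=0$ it is induced from the character $\theta$ of $J=L^\times(1+\Pi\mathcal O_D)$. This is the standard description of $\rho_\theta$ in depth zero [BH06, §§54, 56].

Assume henceforth, as [C16] implicitly does, that $m\ge1$. Primitivity then means:

> **(P)** There is $z=1+w\pi^m$, with $w\in\mathbb F_{q^2}$, such that $\theta(z)\neq\theta(\bar z)$.

## 3. Each cohomology group is self-dual

**Lemma 1.** *For every $i$, the representation $H_c^i(Y)$ of $T\times G$ is isomorphic to its dual. Hence $V^i_{\theta^{-1}}\cong(V^i_\theta)^\vee$ as representations of $G$.*

*Proof.* Take $t\in\mathcal O_L^\times$ and $g=M(\alpha,\beta)\in\mathcal O_D^\times$. Let $\tau(t,g)$ be the trace of $(t,g)$ on $H_c^i(Y)$. We must show that $\tau(t^{-1},g^{-1})=\tau(t,g)$. Put $\nu=\det(t)\det(g)$.

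Suppose first that $\nu\not\equiv1\pmod{\pi^{m+1}}$. The determinant takes finitely many values on $Y$, so its fibres are open and closed. Both $(t,g)$ and its inverse move every fibre to a different one. So both traces are zero.

Now suppose that $\nu\equiv1$. Let $g^*=\det(g)g^{-1}=M(\bar\alpha,-\beta)$. We claim that
$$\tau(t^{-1},g^{-1})=\tau(\bar t,g^*)=\tau(\bar t,\sigma g)=\tau(t,g).$$

The first equality holds because $t^{-1}Ag^{-1}=\nu^{-1}\,\bar tAg^*=\bar tAg^*$ for $A\in Y$.

The second holds because $g^*$ and $\sigma g=M(\bar\alpha,\bar\beta)$ are conjugate in $\mathcal O_D^\times$. If $\beta=0$, they are equal. Otherwise Hilbert's Theorem 90 gives $e\in L^\times$ with $e/\bar e=-\beta/\bar\beta$. Scaling by a power of $\pi$ makes $e$ a unit, and $e\,\sigma(g)\,e^{-1}=g^*$.

The third holds because the entrywise Frobenius $\sigma\colon Y\to Y$ acts invertibly on $H_c^i(Y)$ and satisfies $\sigma(tAg)=\bar t\,\sigma(A)\,\sigma(g)$. ∎

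## 4. Vanishing and irreducibility

**Lemma 2.** *The space $\bigoplus_{i+j=n}(V_\theta^i\otimes V^j_{\theta^{-1}})^G$ has dimension $1$ if $n=2m$, and is zero otherwise.*

*Proof.* **The quotient of $Y\times Y$.** Let
$$\Sigma=\{(u,y)\in U\times I: uy\in F(y)U\}.$$
Take $A\in Y$ and $B\in I$, and put $u=F(A)A^{-1}$ and $y=AB^{-1}$. Then $F(B)B^{-1}=F(y)^{-1}uy$. So $B\in Y$ if and only if $(u,y)\in\Sigma$.

This identifies $Y\times Y$ with $Y\times_U\Sigma$, with the diagonal action of $G$ becoming the action on the first factor. Since $Y\to U$ is a $G$-torsor, we get $(Y\times Y)/G=\Sigma$. The induced action of $T\times T$ is
$$(t,t')\colon (u,y)\longmapsto(tut^{-1},\,tyt'^{-1}).$$
By the Künneth formula, the space in the lemma is the $(\theta,\theta^{-1})$-eigenspace of $H_c^n(\Sigma)$.

Write $u=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $y=\left(\begin{smallmatrix}a&b\\ \pi c&d\end{smallmatrix}\right)$. By $(*)$, the equations of $\Sigma$ are
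$$c=\sigma b,\qquad a+\pi xc=\sigma d,\qquad \sigma(\det y)=\det y.\tag{2}$$
The first holds modulo $\pi^m$, and the other two modulo $\pi^{m+1}$.

For $0\le r<m$, let $\Sigma_r$ be the locus where $c$ has valuation $r$. Let $\Sigma_m$ be the locus $c=0$. These strata are stable under $T\times T$, and each union $\bigcup_{r'\ge r}\Sigma_{r'}$ is closed.

**The strata with $r<m$ contribute nothing.** For $s\in k$, keep $b$ and $c$ fixed and substitute
$$a\mapsto(1+s\pi^m)a,\qquad d\mapsto(1-s\pi^m)d,\qquad x\mapsto x-(s+s^q)\frac{a_0}{c_r}\,\pi^{m-1-r}.\tag{3}$$
Since $m\ge1$, this leaves $a_0$ and $\det y$ unchanged. The middle equation of (2) gives $d_0^q=a_0$, so both of its sides change by $-s^qa_0\pi^m$. Thus (3) preserves $\Sigma_r$. Composing two substitutions adds their parameters, so (3) is an action of $\mathbb G_a$ on $\Sigma_r$.

Take $z$ and $w$ as in (P). Put $s=w-w^q$ and $t=z/\bar z$. In $T$ we have $t=1+s\pi^m$ and $\bar t=1-s\pi^m$. Also $s+s^q=0$, and $b,c,x$ are taken modulo $\pi^m$. So for this $s$, the substitution (3) is exactly the action of $(t,1)$.

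By (A), the element $(t,1)$ acts trivially on every $H_c^n(\Sigma_r)$. But $\theta(t)\ne1$. Hence the $(\theta,\theta^{-1})$-eigenspace of $H_c^n(\Sigma_r)$ is zero for every $n$.

**The closed stratum.** By the long exact sequences, we may now replace $\Sigma$ by $\Sigma_m$. There (2) says that $b=c=0$, $a=\sigma d$ and $\sigma^2d=d$, with $x$ arbitrary. So
$$\Sigma_m=U\times T\cong\mathbb A^m\times T.$$
Its compactly supported cohomology lies in degree $2m$. In that degree it is the space of functions on $T$, on which $(t,t')$ acts by $f(y)\mapsto f(tyt'^{-1})$. The $(\theta,\theta^{-1})$-eigenspace is the line spanned by $\theta$. ∎

**Proposition 3.** *We have $V^i_\theta=0$ for $i\neq m$, and $V_\theta^m$ is irreducible.*

*Proof.* Lemmas 1 and 2 give
$$\sum_{i+j=n}\dim\operatorname{Hom}_G(V^j_\theta,V^i_\theta)=\begin{cases}1&n=2m,\\0&n\ne2m.\end{cases}$$
For $i\ne m$, taking $n=2i$ gives $\operatorname{End}_G(V_\theta^i)=0$, so $V^i_\theta=0$. Taking $n=2m$ then gives $\dim\operatorname{End}_G(V^m_\theta)=1$. ∎

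## 5. Identification with $\rho_\theta$

Put $V=V_\theta^m$.

**Lemma 4.** *If $v\in\mathcal O_L^\times\subset\mathcal O_D^\times$ is very regular, then $\operatorname{tr}(v,V)=(-1)^m\theta(v)$.*

*Proof.* Let $t\in T$. The prime-to-$p$ part of $(t,v)\in T\times G$ is the pair of constant terms $(t_0,v_0)$. It acts on $Y$ by
$$M(a,b)\mapsto M(t_0v_0a,\;t_0v_0^qb).$$
Since $a$ is a unit, a fixed point requires $t_0v_0=1$. Then $t_0v_0^q\neq1$, so $b=0$. The locus $b=0$ in $Y$ is the finite set $T$.

Apply (B) to $Y\setminus T$. The Lefschetz number of $(t,v)$ on $Y$ then equals its number of fixed points on $T$. This is $|T|$ if $tv=1$ in $T$, and $0$ otherwise. Multiplying by $\theta(t)^{-1}$ and averaging over $t$ gives
$$\sum_i(-1)^i\operatorname{tr}(v,V^i_\theta)=\theta(v).$$
Now apply Proposition 3. ∎

**Proof of the Theorem.** By (1) and Proposition 3, $H_i(X)[\theta]=0$ for $i\neq m=h-1$, and
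$$R:=H_m(X)[\theta]\cong\operatorname{Ind}_J^{D^\times}V.$$
Scalars act on $X$ in the same way from the left and from the right. So $K^\times$ acts on $R$ by $\theta|_{K^\times}$. The subgroup $J$ has index $2$ and is the kernel of $\varepsilon\circ\operatorname{Nrd}$. Hence $R\cong R\otimes(\varepsilon\circ\operatorname{Nrd})$ and $R|_J=V\oplus V^\Pi$, where $V^\Pi$ is the conjugate of $V$ by $\Pi$.

Let $v$ be very regular. Since $\Pi v\Pi^{-1}=\bar v$, Lemma 4 shows that $v$ has trace $(-1)^m\theta(v)$ on $V$ and trace $(-1)^m\theta(\bar v)$ on $V^\Pi$. By (P), these traces cannot agree at both $v$ and $vz$. So $V\not\cong V^\Pi$, and $R$ is irreducible.

By (H), $R\cong\rho_\eta$ for some $\eta$ that agrees with $\theta$ on $K^\times$. For $\lambda\in U_L^1$, the element $v\lambda$ is again very regular. Comparing traces at $v\lambda$ gives
$$(-1)^m\bigl(\theta(v)\theta(\lambda)+\bar\theta(v)\bar\theta(\lambda)\bigr)=c_\eta\bigl(\eta(v)\eta(\lambda)+\bar\eta(v)\bar\eta(\lambda)\bigr).$$

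By (P), $\theta$ and $\bar\theta$ are distinct on $U_L^1$. Use linear independence of the characters of $U_L^1$. After possibly replacing $\eta$ by $\bar\eta$, which does not change $\rho_\eta$, we get $\eta=\theta$ on $U_L^1$ and
$$(-1)^m\theta(v)=c_\eta\,\eta(v)\qquad\text{for all very regular }v.$$

So $\eta/\theta$ defines a character of $\mathbb F_{q^2}^\times$ that is constant on $\mathbb F_{q^2}\setminus\mathbb F_q$. This set has $q^2-q>(q^2-1)/2$ elements, while a nontrivial character takes each value on at most half of the group. Hence $\eta=\theta$ on $\mathcal O_L^\times$, and therefore on $L^\times=K^\times\mathcal O_L^\times$. Thus $R\cong\rho_\theta$. ∎

## References

- **[B12]** M. Boyarchenko, *Deligne–Lusztig constructions for unipotent and $p$-adic groups*, arXiv:1207.5876.
- **[BH06]** C. Bushnell and G. Henniart, *The Local Langlands Conjecture for GL(2)*, Springer, 2006.
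- **[BW13]** M. Boyarchenko and J. Weinstein, *Geometric realization of special cases of local Langlands and Jacquet–Langlands correspondences*, arXiv:1303.5795.
- **[BW16]** M. Boyarchenko and J. Weinstein, *Maximal varieties and the local Langlands correspondence for GL(n)*, J. Amer. Math. Soc. 29 (2016).
- **[C16]** C. Chan, *Deligne–Lusztig constructions for division algebras and the local Langlands correspondence*, Adv. Math. 294 (2016); arXiv:1406.6122.
- **[C18]** C. Chan, *Deligne–Lusztig constructions for division algebras and the local Langlands correspondence, II*, Selecta Math. 24 (2018); arXiv:1505.07185.
- **[C20]** C. Chan, *The cohomology of semi-infinite Deligne–Lusztig varieties*, J. reine angew. Math. 768 (2020); arXiv:1606.01795.
- **[CI21]** C. Chan and A. Ivanov, *Cohomological representations of parahoric subgroups*, Represent. Theory 25 (2021); arXiv:1903.06153.
- **[DL76]** P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976), 103–161.
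- **[H92]** G. Henniart, *Correspondance de Langlands–Kazhdan explicite dans le cas non ramifié*, Math. Nachr. 158 (1992).
- **[H93]** G. Henniart, *Correspondance de Jacquet–Langlands explicite I: le cas modéré de degré premier*, Séminaire de Théorie des Nombres, Paris 1990–91, Progr. Math. 108, 1993.
- **[IN24]** A. Ivanov and S. Nie, *The cohomology of $p$-adic Deligne–Lusztig schemes of Coxeter type*, arXiv:2402.09017.
- **[IN25]** A. Ivanov and S. Nie, *Convex elements and cohomology of deep level Deligne–Lusztig varieties*, arXiv:2503.13412.
- **[L79]** G. Lusztig, *Some remarks on the supercuspidal representations of $p$-adic semisimple groups*, Proc. Sympos. Pure Math. 33, Part 1 (1979), 171–175.
- **[L04]** G. Lusztig, *Representations of reductive groups over finite rings*, Represent. Theory 8 (2004).
- **[LNY26]** B. Liu, S. Nie and Z. Yu, *Deep level Deligne–Lusztig representations of convex type*, arXiv:2611.39676.
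- **[T26]** Y. Takaya, *Characteristic-free approaches around Yu's construction*, arXiv:2605.03638.
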